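\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\arr[1]{\medskip\noindent\textbf{Arrangement no.~#1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frob}{Frob}
\begin{document}
\title[Double octics and character sums]
{Modularity of non--rigid double octics via quadratic character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Rigid Calabi--Yau threefolds over $\QQ$ are known to be modular
(\cite{GY}). For $h^{12}>0$ modularity has been established example by
example, usually by cutting $H^3$ into smaller pieces; see \cite{LY,HV}
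and, for a recent case, \cite{CS}. Meyer (\cite{Meyer}) found eighteen
double octics with $h^{12}=1$ whose numbers of points modulo small primes
suggest an $L$--series $L(f,s)L(g,s-1)$, with newforms $f$ and $g$ of
weights four and two. Cynk and Meyer (\cite{CM}) proved this for all of
them but no.~154. They describe the threefolds as Kummer fibrations and
then use elliptic ruled surfaces and their deformations, correspondences
with rigid threefolds, modular K3 surfaces, and a computer count over
$\FF_{p^2}$ of the fixed points of Frobenius composed with an involution.

In this paper we give a simpler proof of their theorem. The main point is
that for a suitable linear involution the trace of Frobenius on one
eigenspace can be evaluated by hand, for all large $p$ at once. It is $p$
times the trace for an explicit elliptic curve (Lemmas~\ref{lem:refl}
and~\ref{lem:gauss}). This splits the representation and identifies $g$ in
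a single step. Seven of the ten types of arrangement are covered directly,
and the other three follow by changes of variables in the character sums
and an argument with symmetric functions. We need no deformation theory,
no modularity of rigid threefolds or K3 surfaces, and no new computer
calculation. As in \cite{CM}, the form $f$ is identified from Meyer's
published point counts by Livn\'e's criterion.

Splitting by an automorphism goes back to van Geemen and Nygaard
(\cite{GN}). The involutions of nos.~53, 267 and 274 are taken from
\cite{CM}, and so is the idea of comparing no.~275 with no.~267, and
nos.~8 and 249 with the auxiliary no.~269. Burek (\cite{Burek}) listed
involutions for all seven types that we treat directly, relying on
\cite{CM} for modularity. Counting points on quadrics with Gauss sums is
classical (cf.~\cite{Weil}), and Lemma~\ref{lem:gauss} is close in spirit
to Bardelli's work (\cite{Bardelli}) on intersections of four quadrics
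with an involution.

\section{The double octics and their modular forms}

Let $F$ be a product of eight distinct planes in $\PP^3$, each defined
over $\QQ$, with at most five through any point and at most three through
any line. Blowing up fivefold points, triple lines, fourfold points and
double lines of the branch locus turns $u^2=F$ into a smooth projective
Calabi--Yau threefold $X$ (\cite{CSz}). We write $F_n$ and $X_n$ for an
octic with number $n$ in table~\ref{tab} and its threefold. Equations with
the same number will be brought to a common normal form over $\QQ$. The
numbers are those of \cite{Meyer}, and the newforms carry Stein's labels.

\begin{table}[htp]
\centering\footnotesize\def\arraystretch{1.2}\setlength{\arraycolsep}{3pt}
\makebox[\textwidth]{$
\begin{array}{|c|l|c|c|}\hline
\text{no.}&F/(xyzt)&f&g\\\hline\hline
4&(x+y)(y+z)(x-y-z-t)(x+y-z-t)&32k4A1&32A1\\
&(x+y)(y+z)(x+2y+2z-t)(x+y+2z-t)&&\\
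&2(x+y)(y+z)(2x+y+z-2t)(2x+2y+z-2t)&&\\\hline
8&(x+y)(y+z)(-z+t)(3x-y-z+t)&24k4A1&24A1\\\hline
13&(x+y)(y+z)(x-z-t)(x-z-2t)&32k4A1&32A1\\
&(x+y)(y+z)(x-z-t)(x-z+t)&&\\
&(x+y)(y+z)(x-z-t)(2x-2z-t)&&\\\hline
21&(x+y)(y+z)(2x+y-t)(2x-z-2t)&32k4B1&32A1\\\hline
53&(x+y)(z+t)(x-y-z-t)(x+y-z+t)&32k4B1&32A1\\\hline
244&(x+y+z+t)(x+y-z-t)(y-z+t)(x-z+t)&12k4A1&48A1\\\hline
249&(x+y+z)(x+z+t)(2x+3y-z+2t)(y-z+2t)&24k4A1&24A1\\
&(x+y+z)(x+z+t)(2x-y+3z+2t)(-3y+3z+2t)&&\\\hline
267&-(x+y-2z)(x-y-z+t)(2y-z+t)(x+y+z+t)&96k4B1&96B1\\
&(x+y+z)(x+2y-z+t)(-y+2z-2t)(2x+2y-z+2t)&&\\
&(2x+2y-z)(2x+y-2z+2t)(y+z-t)(x+y-2z+t)&&\\\hline
274&(x+y+z)(-x-z+t)(x+2y-z+t)(x+y-z+2t)&96k4E1&96B1\\\hline
275&(x+y+z)(2x-2z-t)(8y+4z+t)(2x+4y+t)&96k4B1&96B1\\\hline
\end{array}$}\\[2mm]
\caption{}\label{tab}
\end{table}

Let $a_p$ and $b_p$ be the coefficients of $f$ and $g$. Denote by $V_f$
and $V_g$ the associated $\ell$--adic representations, on which the
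geometric Frobenius $\Frob_p$ has traces $a_p$ and $b_p$. Cohomology is
always \'etale cohomology over $\bar\QQ$.

\begin{theorem}[Cynk--Meyer]\label{thm}
For every threefold $X$ in table~\ref{tab} and every prime $\ell$,
\[
H^3(X,\QQ_\ell)\cong V_f\oplus V_g(-1).
\]
\end{theorem}

We start from the same numerical data as \cite{CM}. By
\cite[table on p.~54]{Meyer} these threefolds have $\dim H^3=4$ and
\begin{equation}\label{eq:meyer}
\tr(\Frob_p|H^3(X))=a_p+pb_p\qquad\text{for }5\le p\le97.
\end{equation}
They have good reduction outside $2$ and $3$, as no other prime divides a
non--zero maximal minor of the eight linear forms. From the tables of
newforms (\cite{Meyer}) we take the fact that $a_5,a_7,a_{11},a_{13}$ are
even. Finally (\cite{Cremona}), $V_g=H^1(E_N)$, where $N$ is the level of
$g$ and
\begin{align*}
E_{24}&:\ v^2=s(s+1)(s+4),& E_{32}&:\ v^2=s^3-s,\\
E_{48}&:\ v^2=s(s-1)(s-4),& E_{96}&:\ v^2=s(s+1)(s-2).
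\end{align*}

\begin{remark}
In the arXiv version of \cite{CM} the first equation of no.~267 is printed
without the minus sign. The substitutions in section~\ref{sec:gauss} show
that it is then the twist by $-1$ of the other two, so the three cannot
all belong to the form $96B1$. For the equation as printed there, both
forms have to be twisted by the character of $\QQ(i)$. For no.~267 we
quote \eqref{eq:meyer} only for the second equation.
\end{remark}

\section{Reduction to character sums}

In this section we reduce the theorem to finding an elliptic curve in a
character sum. We take $\ell=2$ and say that an elliptic curve $E$
\emph{occurs} in a Galois representation if the irreducible representation
$H^1(E)(-1)$ is one of its composition factors.

\begin{lemma}\label{lem:livne}
Let $X$ be a threefold in table~\ref{tab} and $N$ the level of $g$. If
$E_N$ occurs in $H^3(X)$, then Theorem~\ref{thm} holds for $X$.
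\end{lemma}

\begin{proof}
Write $H^3(X)^{ss}=W\oplus V_g(-1)$. Then $W$ is two--dimensional and
unramified outside $\{2,3\}$. The cup product on $H^3$ is symplectic, so
$\det W=\QQ_2(-3)=\det V_f$. By \eqref{eq:meyer}, $W$ and $V_f$ have the
same traces at the primes in $T=\{5,7,11,13,17,19,23,73\}$.

All traces on $W$ and $V_f$ are even. Otherwise the reduction modulo $2$,
with values in $GL_2(\FF_2)\cong\mathfrak S_3$, would define a cubic field
unramified outside $\{2,3\}$ in which none of $5,7,11,13$ is inert. But
there are just nine cubic fields unramified outside $\{2,3\}$ (\cite{JR}).
They are given by $s^3-3s-1$, $s^3+3s-2$, $s^3-3s-4$, $s^3-9s-6$
(irreducible modulo $5$), by $s^3-2$, $s^3-3$, $s^3-12$ (modulo $7$), by
$s^3-3s-10$ (modulo $11$) and by $s^3-6$ (modulo $13$).

Livn\'e's criterion (\cite[Thm.~4.3]{Livne}) says that two
two--dimensional $2$--adic representations unramified outside $\{2,3\}$,
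with even traces and equal determinants, have the same semisimplification
if their traces agree on a set of primes whose Frobenius elements exhaust
the Galois group of $\QQ(i,\sqrt2,\sqrt3)$. As $T$ represents all units
modulo $24$, we get $W\cong V_f$. Thus \eqref{eq:meyer} holds for all
$p\ge5$, and $H^3(X,\QQ_\ell)^{ss}\cong V_f\oplus V_g(-1)$ for every
$\ell$.

The two summands are irreducible (\cite{Ribet}) and have different
Hodge--Tate weights. One of them is a subrepresentation of $H^3$. Both it
and $H^3$ are isomorphic to their own duals twisted by $\QQ_\ell(-3)$, so
it is also a quotient. Having multiplicity one, it is a direct summand.
\end{proof}

From now on $p$ is a sufficiently large prime, $q=p^e$, and $\phi$ is the
quadratic character of $\FF_q$, with $\phi(0)=0$. Sums run over $\FF_q$
unless stated otherwise, and $\tr_q$ denotes the trace of $\Frob_q$. Put
\[
S(F)=\sum_{P\in\PP^3(\FF_q)}\phi(F(P)).
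\]
For functions of $e$ of the form $\sum m_j\alpha_j^e$ we write $\approx$
if their terms with $|\alpha_j|=p^{3/2}$ agree. Two such functions that
differ by $O(q)$ as $e\to\infty$ are equivalent in this sense.

Suppose that $F$ is invariant under an involution $\Phi$ which changes the
signs of some coordinates, and let $\Phi$ fix $u$. Choose a non--square
$\nu\in\FF_q$, and let $F^*$ be the octic over $\FF_q$ obtained by
multiplying these coordinates by $\sqrt\nu$.

\begin{lemma}\label{lem:weights}
Let $U\subset X$ be the open set $u\ne0$, or an open subset obtained from
it by removing rational surfaces. Then $H^3(X)$ is the graded piece of
weight three of $H^3_c(U)$, and $S(F)\approx-\tr_qH^3(X)$. An involution
$\Phi$ as above splits $H^3(X)$ into Galois--stable eigenspaces $H^\pm$,
and
\[
S(F)\pm S(F^*)\approx-2\tr_qH^\pm.
\]
\end{lemma}

\begin{proof}
The components of $Z=X\setminus U$ are rational over $\bar\QQ$. Indeed,
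those in the branch divisor are birational to planes or to ruled surfaces
over lines, and those over a fourfold point or a double line are
birational to conic bundles over $\PP^1$. So weight three does not appear
in $H^*(Z)$. By the long exact sequence of $(X,Z)$ and purity
(\cite{Deligne}), the weight three piece of $H^i_c(U)$ is $H^3(X)$ for
$i=3$ and zero otherwise. For the same reason weight three is absent for
$U_0=\PP^3\setminus\{F=0\}$.

Now take $U=\{u\ne0\}$. Then $S(F)$ is the number of fixed points of
$\Frob_q$ on $U$ minus the number on $U_0$, and $S(F^*)$ is the same
difference for $\Phi\circ\Frob_q$. The Lefschetz formula gives the claims.
\end{proof}

By Chebotarev's theorem, the traces obtained in this way determine the
representations up to semisimplification. We shall repeatedly use
\begin{equation}\label{eq:quad}
\sum_\xi\phi((\xi-\alpha)(\xi-\beta))=
\begin{cases}q-1,&\alpha=\beta,\\-1,&\alpha\ne\beta.\end{cases}
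\end{equation}
If $h$ is a product of four distinct lines in $\PP^2$ with no common
point, then
\begin{equation}\label{eq:lines}
\sum_{P\in\PP^2(\FF_q)}\phi(h(P))=O(q).
\end{equation}
To see this, apply \eqref{eq:quad} on each line through a point where
exactly two of the four lines meet.

\section{Reflections}\label{sec:refl}

In this section the involution changes the sign of one coordinate.

\begin{prop}\label{prop:refl}
Theorem~\ref{thm} holds for $X_4$, $X_{21}$ and $X_{244}$.
\end{prop}

\begin{lemma}\label{lem:refl}
Let $F=(d^2-a^2)(d^2-b^2)\,h(a,b,c)$, and let $\Phi$ change the sign of
$d$. If $v^2=h(1,1,s)$ is birational over $\QQ$ to an elliptic curve $E$,
then $E$ occurs in $H^+$.
\end{lemma}

\begin{proof}
Together, $d^2$ and $\nu d^2$ take every value $\xi\in\FF_q$ twice. Hence,
by \eqref{eq:quad} and \eqref{eq:lines},
\begin{align*}
S(F)+S(F^*)&=2\sum_{(a:b:c)}\phi(h(a,b,c))\sum_\xi\phi((\xi-a^2)(\xi-b^2))\\
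&=2q\sum_s\phi(h(1,1,s))+2q\sum_s\phi(h(1,-1,s))+O(q).
\end{align*}
By Lemma~\ref{lem:weights} the semisimplification of $H^+$ is
$(H^1(E)\oplus H^1(C))(-1)$, where $C$ is the smooth projective model of
the reduced curve $v^2=h(1,-1,s)$.
\end{proof}

Here and below, the stated substitution for $(a,b,c,d)$ turns the normal
form into the octic of table~\ref{tab} times the square of a rational
number. This is checked by comparing the eight linear factors. Several
substitutions are listed in the order of the table.

\arr{4} Take $h=2(a+b)c(c+a)(c-b)$ and
\begin{gather*}
(y+z-x,\ x+y-z,\ t,\ x+y+z),\\
(2y+2z-t,\ t-2z,\ t,\ 2x+2y+2z-t),\\
(x+y-t,\ t-x,\ t,\ x+y+z-t).
\end{gather*}
Then $h(1,1,s)=4(s^3-s)$, which gives $E_{32}$.

\arr{21} Take $h=-ac(a+c)(a+b+c)$ and
\[(y,\ 2t-2x-y,\ z,\ 2x+y).\]
Then $h(1,1,-1-s)=s^3-s$, which gives $E_{32}$.

\arr{244} Take $h=-c(c-a)(c+b)(c-a-b)$ and
\[(x+y,\ t-z,\ x,\ z+t).\]
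Then $h(1,1,\frac2{2-s})=4s(s-1)(s-4)/(2-s)^4$, which gives $E_{48}$.

\medskip
Proposition~\ref{prop:refl} now follows from Lemma~\ref{lem:livne}.

\section{Gauss sums}\label{sec:gauss}

In this section the involution changes the signs of two coordinates.

\begin{prop}\label{prop:gauss}
Theorem~\ref{thm} holds for $X_{13}$, $X_{53}$, $X_{267}$ and $X_{274}$.
\end{prop}

We group the eight planes into four invariant quadrics. The elliptic curve
comes from the pairs of planes in the linear system that these span.

\begin{lemma}\label{lem:gauss}
Let $F=Q_1Q_2Q_3Q_4$ with linearly independent quadratic forms
$Q_i=Q_i'(a,b)-Q_i''(c,d)$ over $\QQ$, and let $\Phi$ change the signs of
$c$ and $d$. Let $k_1,\dots,k_4\in\QQ[s]$ be linearly independent, without
common factor and of maximal degree four, and suppose that
\[
\sum k_iQ_i=L^2-M^2
\]
for non--zero linear forms $L(a,b)$, $M(c,d)$ with coefficients in
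$\QQ[s]$. If $v^2=k_1k_2k_3k_4$ is birational over $\QQ$ to an elliptic
curve $E$, then $H^-\cong H^1(E)(-1)$.
\end{lemma}

\begin{proof}
For $\kappa=(\kappa_1,\dots,\kappa_4)$ put $Q'_\kappa=\sum\kappa_iQ'_i$
and $Q''_\kappa=\sum\kappa_iQ''_i$. We first find the locus in $\PP^3$
where both forms are degenerate. It contains the curve $\Gamma$
parametrized by $k(s)=(k_1:\dots:k_4)$. This curve lies in no plane and
its degree divides four, so it is a quartic and the parametrization is
birational.

The discriminant of $Q'_\kappa$ is a quadratic form in $\kappa$ of rank at
most three. It is not zero, for otherwise the $Q'_i$ would be multiples of
one square and the eight planes would have a common point. Since it
vanishes on $\Gamma$, it defines an irreducible cone, with vertex given by
$Q'_\kappa=0$. The same holds for $Q''_\kappa$, and the two vertices
differ because the $Q_i$ are independent. By B\'ezout's theorem the two
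cones meet exactly in $\Gamma$. All this remains true modulo large primes.

Let $\psi$ be a non--trivial additive character of $\FF_q$ and
$\gamma=\sum_\xi\psi(\xi^2)$. Then $\gamma^2=\phi(-1)q$, and
$\phi(\eta)=\gamma^{-1}\sum_\xi\phi(\xi)\psi(\xi\eta)$ for all $\eta$. For
a binary quadratic form $R$ put $G(R)=\sum_{\xi,\eta}\psi(R(\xi,\eta))$.
Diagonalizing $R$ shows that $G(\nu R)=(-1)^{\rk R}G(R)$. Expanding each
$\phi(Q_i)$ and summing over $(a,b,c,d)\in\FF_q^4$, we obtain
\begin{multline*}
(q-1)(S(F)-S(F^*))\\
=\frac1{q^2}\sum_{\kappa\in\FF_q^4}\phi(\kappa_1\kappa_2\kappa_3\kappa_4)\,
G(Q'_\kappa)\bigl(G(-Q''_\kappa)-G(-\nu Q''_\kappa)\bigr).
\end{multline*}
The last bracket is $2G(-Q''_\kappa)$ if $\rk Q''_\kappa=1$ and zero
otherwise. Among the remaining terms, those with $\rk Q'_\kappa$ even
cancel under $\kappa\mapsto\nu\kappa$. So only the terms where both ranks
equal one are left. They are $O(q^3)$, and they depend only on the class
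of $\kappa$ in $\PP^3$, which lies on $\Gamma$. Apart from a bounded number
of points we may take $\kappa=k(s)$ with a unique $s\in\FF_q$, and then
\[
G(Q'_\kappa)G(-Q''_\kappa)=G(L^2)G(-M^2)=q\gamma\cdot\phi(-1)q\gamma=q^3.
\]
Therefore
\[
S(F)-S(F^*)=2q\sum_s\phi(k_1k_2k_3k_4)+O(q)=-2q\tr_qH^1(E)+O(q),
\]
and Lemma~\ref{lem:weights} completes the proof.
\end{proof}

For each arrangement we give $Q=(Q_i)$, the substitutions for $(a,b,c,d)$,
and $k=(k_i)$, $L$, $M$. The identity $\sum k_iQ_i=L^2-M^2$ is a
comparison of six coefficients. We write $\sim$ for equality up to a
square in $\QQ(s)$.

\arr{13} Take
\[Q=(a^2-c^2,\ b^2-c^2,\ (a-b)^2-d^2,\ 2cd)\]
with $(a,b,c)=(2x+y,\ 2z+y,\ y)$ and with $d=2(x-z-2t)$, $d=2t$,
$d=2(x-z-t)$ respectively. Put
\begin{gather*}
k=(1-s^2,\ s^4-s^2,\ s^2,\ s-s^3),\\
L=a-s^2b,\qquad M=(1-s^2)c-sd.
\end{gather*}
Then $\prod k_i\sim s^3-s$, which gives $E_{32}$.

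\arr{53} Take
\[Q=(a^2-c^2,\ d^2-b^2,\ a(a-b),\ d(c-d))\]
with $(x+y,\ z-t,\ x-y,\ z+t)$. Put
\begin{gather*}
k=(4s^2,\ -(s^2-1)^2,\ 4(1-s^2),\ 4s(s+1)^2),\\
L=2a+(s^2-1)b,\qquad M=2sc-(s+1)^2d.
\end{gather*}
Again $\prod k_i\sim s^3-s$.

\arr{267} Take
\[Q=(a^2-c^2,\ b^2-d^2,\ a^2-d^2,\ (a+3b)^2-(c-d)^2)\]
with $b=y-z$, $d=y+z$ and with $(a,c)$ equal respectively to
\begin{gather*}
(x+t,\ x-t),\qquad(2x+y+z,\ -2x-3y+3z-4t),\\
(-y-z+2t,\ 4x+3y-3z+2t).
\end{gather*}
Put
\begin{align*}
k_1&=-(s+1)(s^2-9),&k_2&=-9(s+1)^2(s-1),\\
k_3&=(s+3)^2(s^2-1),&k_4&=s(s-1)(s+3),\\
L&=s(s+3)a+3(s-1)b,&M&=(s+3)c-s(s-1)d.
\end{align*}
Then $\prod k_i\sim s(s-1)(s-3)$, and $s\mapsto s+1$ gives $E_{96}$.

\arr{274} Take
\[Q=(a^2-c^2,\ b^2-d^2,\ (a+b)^2-d^2,\ (c+3d)^2-b^2)\]
with $(2x+2z,\ y-t,\ 2x-2z,\ y+t)$. Put
\begin{align*}
k_1&=s(s-1)(s+3),&k_2&=-8s^2(s+1),\\
k_3&=-(s+1)(s^2-9),&k_4&=-s(s+1)^2(s+3),\\
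L&=(s+3)a-(s+1)(s-3)b,&M&=s(s+3)c+3(s+1)^2d.
\end{align*}
Then $\prod k_i\sim-2(s-1)(s^2-9)$, and $s\mapsto1-2s$ gives $E_{96}$.

\medskip
Proposition~\ref{prop:gauss} now follows from Lemma~\ref{lem:livne}.

\section{Changes of variables}

In this section we compare the three remaining types with arrangements to
which Lemma~\ref{lem:refl} or Lemma~\ref{lem:gauss} applies.

\begin{prop}\label{prop:rest}
Theorem~\ref{thm} holds for $X_8$, $X_{249}$ and $X_{275}$.
\end{prop}

For a quadruple $r=(r_1,\dots,r_4)$ put $P_r(\xi)=\prod(\xi-r_i)$ and
$J(r)=\sum_\xi\phi(P_r(\xi))$. Let $\theta_1,\theta_2,\theta_3$ be the
three products $(r_i+r_j)(r_m+r_n)$ with $\{i,j,m,n\}=\{1,2,3,4\}$. If
$P_r$ has a simple root, the classical passage to the resolvent cubic
gives
\begin{equation}\label{eq:res}
J(r)+1=\sum_\eta\phi((\eta-\theta_1)(\eta-\theta_2)(\eta-\theta_3)).
\end{equation}
Indeed, let $r_4$ be simple and $\delta_i=r_4-r_i$. The substitution
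$\xi=r_4+\delta_1\delta_2\delta_3/\eta$ turns $P_r$ into a square times
$\prod_{i<j\le3}(\eta+\delta_i\delta_j)$. The missing value $\eta=0$
accounts for the term $1$, and the three numbers $-\delta_i\delta_j$
differ from the $\theta$'s by a common translation.

\arr{275} Consider the quadruples
\begin{gather*}
r=(0,\ 2\sigma,\ \sigma+\tau,\ -\tau),\qquad
r'=(0,\ -2\tau,\ \sigma,\ -\sigma-\tau),\\
r''=(0,\ 4\sigma+2\tau,\ 3\sigma,\ 3\sigma+3\tau).
\end{gather*}
For $(\sigma,\tau)\ne(0,0)$ each has at least three distinct entries. With
the first equation of no.~267 we have
\begin{align*}
16F_{267}&=P_r(2y)P_{r'}(2z)&&\text{for }(\sigma,\tau)=(x+y,\ t-z),\\
\tfrac{27}4F_{275}&=P_r(-t/2)P_{r''}(6y)&&\text{for }(\sigma,\tau)=(2y+z,\ x-z).
\end{align*}
The products for $r'$ are $2\tau^2$, $-\sigma^2-3\sigma\tau$ and
$-\sigma^2+\sigma\tau+2\tau^2$, and those for $r''$ are their images under
$\theta\mapsto3\theta+24\sigma(\sigma+\tau)$. So
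$J(r'')+1=\phi(3)(J(r')+1)$ by \eqref{eq:res}. Summing over
$(\sigma:\tau)\in\PP^1(\FF_q)$ and using \eqref{eq:lines}, we get
\[
S(F_{275})-S(F_{267})=(1-\phi(3))\sum_{(\sigma:\tau)}J(r)+O(q)=O(q).
\]
Hence $E_{96}$ occurs in $H^3(X_{275})$.

\medskip\noindent\textbf{Arrangements no.~8 and 249.}
Let $Y$ be the double octic defined by
\[
F_Y=(x_1^2-w^2)(x_2^2-w^2)(x_3^2-w^2)\bigl((x_1+x_2+x_3)^2-9w^2\bigr).
\]
At most four of these planes pass through a point and at most two through
a line. (This is Meyer's no.~269 in symmetric coordinates.)

\begin{lemma}\label{lem:twice}
The curve $E_{24}$ occurs at least twice in $H^3(Y)$.
\end{lemma}

\begin{proof}
The group $\mathfrak S_3$ permutes the $x_i$, fixing $w$ and $u$, and by
Lemma~\ref{lem:weights} it acts on $H^3(Y)$. In the coordinates
\[
a=w+\tfrac12(x_1+x_2),\quad b=w-\tfrac12(x_1+x_2),\quad c=x_3,\quad
d=\tfrac12(x_1-x_2)
\]
the transposition $(12)$ is as in Lemma~\ref{lem:refl}, with
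$h(1,1,s)=(s^2-1)(s^2-9)$. The products $\theta_i$ of this quartic are
$0,-4,-16$, so the substitution proving \eqref{eq:res} identifies the
curve with $E_{24}$. Thus $E_{24}$ occurs in the invariants of $(12)$, and
by symmetry in those of $(23)$.

It remains to show that these two subspaces intersect trivially, that is,
$H^3(Y)^{\mathfrak S_3}=0$. The preimage of the plane $w=0$ consists of
rational surfaces, so we may take $U=\{uw\ne0\}$ in
Lemma~\ref{lem:weights}. Set $w=1$. The ring of symmetric polynomials in
the $x_i$ is freely generated by
\[
\sigma=\sum x_i,\qquad\alpha=\prod(x_i-1),\qquad\beta=\prod(x_i+1).
\]
So $U/\mathfrak S_3$ is given by $u^2=\alpha\beta(\sigma^2-9)\ne0$.
Eliminating $\beta$ identifies it with
$\mathbb G_m^2\times(\mathbb A^1\setminus\{\pm3\})$, whose cohomology has
only even weights.
\end{proof}

\begin{lemma}\label{lem:compare}
For $n=8$ and $n=249$,
\[
H^3(Y)^{ss}\cong H^3(X_n)^{ss}\oplus H^1(E_{24})(-1).
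\]
\end{lemma}

\begin{proof}
We express all three character sums through
$\Sigma=\sum_sA(s^2)B(s^2)$, where
\begin{align*}
A(\lambda)&=\sum_\xi\phi(\xi(\xi-1)(\xi-\lambda)),\\
B(\lambda)&=\sum_\eta\phi((\eta-1)(\eta-4)(\eta-\lambda)).
\end{align*}
Setting $y=1$, $\lambda=t-z$, $\xi=-z$, $\eta=1-3x$ in $F_8$ gives
$S(F_8)=\sum_\lambda\phi(\lambda)A(\lambda)B(\lambda)$. Therefore, by
\eqref{eq:quad},
\[
\Sigma-S(F_8)=\sum_\lambda A(\lambda)B(\lambda)
=q\sum_{\xi\ne1}\phi(\xi(\xi-4))-1=O(q).
\]

For the other two sums we use
\begin{align*}
J_0(s)&:=J(1,-1,s,-s)=A(s^2)-1&&(s^2\ne1),\\
J_1(s)&:=J(1,-1,1-2s,-1-2s)=\phi(-1)A(s^2)-1&&(s\ne0),\\
J_3(s)&:=J(1,-1,3-2s,-3-2s)=\phi(-1)B(s^2)-1.
\end{align*}
The first formula follows from \eqref{eq:quad} on taking $\xi^2$ as the
variable. The others follow from \eqref{eq:res} on replacing $\eta$ by
$4(s^2-\eta)$, since the products are $0,\,4s^2,\,4s^2-4$ and
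$0,\,4s^2-4,\,4s^2-16$. Moreover $\sum_sA(s^2)$ and $\sum_sB(s^2)$ are
$O(q)$, as one sees by summing over $s$ first.

The two equations of no.~249 have the normal form
\[
-(d^2-a^2)(d^2-b^2)(c^2-b^2)((c+2a)^2-9b^2),
\]
with $b=y-z$, $d=y+z$ and with $(a,c)$ equal respectively to
\[
(2x+y+z,\ y-z+4t),\qquad(-2x-y-z,\ 4x-y+5z+4t).
\]
The plane $b=0$ contributes $O(q)$ by \eqref{eq:quad}, and
$J_3(\pm1)=O(1)$. Hence
\[
S(F_{249})=\phi(-1)\sum_sJ_0(s)J_3(s)+O(q)=\Sigma+O(q).
\]

In $S(F_Y)$ the plane $w=0$ contributes $q^2+O(q)$. For $w=1$ put
$x_1+x_2=2s$. Since $J_1(0)=q-2$ while $A(0)=O(1)$, we get
\[
S(F_Y)=q^2+\sum_sJ_1(s)J_3(s)+O(q)=q^2+\Sigma+qJ_3(0)+O(q).
\]
Finally $J_3(0)+1=\phi(-1)B(0)=-\tr_qH^1(E_{24})$, and the claim follows
from Lemma~\ref{lem:weights}.
\end{proof}

By Lemmas~\ref{lem:twice} and~\ref{lem:compare}, $E_{24}$ occurs in
$H^3(X_8)$ and in $H^3(X_{249})$. Lemma~\ref{lem:livne} now gives
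Proposition~\ref{prop:rest}, and the proof of Theorem~\ref{thm} is
complete.

\begin{thebibliography}{99}

\bibitem{Bardelli} F. Bardelli, \emph{On Grothendieck's generalized Hodge
conjecture for a family of threefolds with trivial canonical bundle},
J. Reine Angew. Math. \textbf{422} (1991), 165--200.

\bibitem{Burek} D. Burek, \emph{Rigid realizations of modular forms in
Calabi--Yau threefolds}, arXiv:1705.04059.

\bibitem{CS} Y. Chen, E. Scheidegger, \emph{Rank-two attractors and
modularity for a mirror bicubic}, arXiv:2611.30234.

\bibitem{Cremona} J. E. Cremona, \emph{Algorithms for modular elliptic
curves}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{CM} S. Cynk, C. Meyer, \emph{Modularity of some non--rigid double
octic Calabi--Yau threefolds}, Rocky Mountain J. Math. \textbf{38} (2008),
1937--1958; arXiv:math/0505670.

\bibitem{CSz} S. Cynk, T. Szemberg, \emph{Double covers and Calabi--Yau
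varieties}, Banach Center Publ. \textbf{44} (1998), 93--101.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. II}, Publ.
Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{GN} B. van Geemen, N. Nygaard, \emph{On the geometry and
arithmetic of some Siegel modular threefolds}, J. Number Theory
\textbf{53} (1995), 45--87.

\bibitem{GY} F. Gouv\^ea, N. Yui, \emph{Rigid Calabi--Yau threefolds over
$\QQ$ are modular}, Expo. Math. \textbf{29} (2011), 142--149.

\bibitem{HV} K. Hulek, H. Verrill, \emph{On modularity of rigid and
nonrigid Calabi--Yau varieties associated to the root lattice $A_4$},
Nagoya Math. J. \textbf{179} (2005), 103--146.

\bibitem{JR} J. Jones, D. Roberts, \emph{Sextic number fields with
discriminant $(-1)^j2^a3^b$}, CRM Proc. Lecture Notes \textbf{19} (1999),
141--172.

\bibitem{Livne} R. Livn\'e, \emph{Cubic exponential sums and Galois
representations}, Contemp. Math. \textbf{67} (1987), 247--261.

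\bibitem{LY} R. Livn\'e, N. Yui, \emph{The modularity of certain non-rigid
Calabi--Yau threefolds}, J. Math. Kyoto Univ. \textbf{45} (2005),
645--665.

\bibitem{Meyer} C. Meyer, \emph{Modular Calabi--Yau threefolds}, Fields
Institute Monographs \textbf{22}, Amer. Math. Soc., 2005.

\bibitem{Ribet} K. Ribet, \emph{Galois representations attached to
eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601} (1977),
17--51.

\bibitem{Weil} A. Weil, \emph{Footnote to a recent paper}, Amer. J. Math.
\textbf{76} (1954), 347--350.

\end{thebibliography}
\end{document}
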